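\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[Normally Embedded Surface Germs: a Short Proof]{A Short Proof of the Ambient Lipschitz Classification of Normally Embedded Surface Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Birbrair and Medeiros that classifies Lipschitz normally embedded semialgebraic surface germs in $\R^3$, with isolated singularity, up to ambient bi-Lipschitz equivalence. Such a germ is determined by its ambient topology together with the outer Lipschitz types of its sheets. An example shows that, for a disconnected link, the topological equivalence and the outer equivalence must match the sheets in the same way.
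\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lipschitz geometry compares singular germs by homeomorphisms that distort distances by a bounded factor. A semialgebraic germ carries the \emph{outer metric}, given by the Euclidean distance, and the \emph{inner metric}, given by lengths of paths. When the two are comparable, the germ is \emph{Lipschitz normally embedded}, or LNE \cite{BMo}. A homeomorphism between two germs may be bi-Lipschitz for the outer metrics, and it may moreover be the restriction of a bi-Lipschitz homeomorphism of the surrounding space. This gives the notions of \emph{outer} and \emph{ambient} bi-Lipschitz equivalence.

The two notions agree in large codimension, by a theorem of Birbrair, Fernandes and Jelonek \cite{BFJ}. For surfaces in $\R^3$ and $\R^4$ they differ, even when the ambient topology is fixed, as shown by Birbrair and Gabrielov \cite{BG} and by Birbrair, Brandenbursky and Gabrielov \cite{BBG}. It was conjectured in \cite{BG} that the difference disappears for LNE surfaces. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} disproved this in $\R^4$. Birbrair and Medeiros \cite{BM} classified the LNE surface germs in $\R^3$ with isolated singularity, and theirs is the only proof of that classification known to us.

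The purpose of this paper is to give a simpler proof. We show that an LNE surface germ in $\R^3$ whose link is a circle or an arc is ambient bi-Lipschitz equivalent to a standard horn or H\"older triangle \cite[Theorem 10.6]{BM}. We then show that two LNE surface germs with isolated singularity are ambient bi-Lipschitz equivalent exactly when their extended canonical trees are isomorphic \cite[Theorem 11.11]{BM}. Equivalently, they are outer bi-Lipschitz equivalent and ambient topologically equivalent, by two maps that match the sheets in the same way. We also allow disconnected links containing arcs, and the ambient map we obtain is semialgebraic and preserves the distance to the origin.

The condition on the sheets is vacuous for connected links. It does not appear in the wording of \cite[Theorem 11.1]{BM}, although it is built into the formulation by trees. It cannot be dropped: if the two equivalences are allowed to be unrelated, the statement is false (Proposition \ref{example}).

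The idea of the proof is as follows. The links of the germ form a family of plane curves depending on the radius $t$. By the LNE property, any displacement of these curves that is small and has small derivative extends to a bi-Lipschitz map of the plane. One such displacement makes the curves polygonal. Another makes the polygon, magnified at the scale of its shortest edges, \emph{independent of $t$}. These edges can then be removed by one fixed piecewise linear homeomorphism, rescaled with $t$, and rescaling does not change its Lipschitz constant. Thus the only planar topology needed concerns fixed polygons, and it is used without any estimate. This replaces the synchronized triangles, convex decompositions, kneading envelopes and separating cones of \cite{BM}.

No result of \cite{BM} is used, but we take from that paper the plan of passing to plane links, making them polygonal and removing edges according to their orders, as well as the trees. Like \cite{BM}, we rely on the link criterion of Mendes and Sampaio \cite{MS}. Lemma \ref{coning} is an instance of Valette's principle \cite{V} that the link determines the metric type of a germ. Lemma \ref{perturb} combines two classical devices, McShane's extension formula \cite{McS} and the inversion of a small Lipschitz perturbation of the identity. Cutting a curve into nearly straight pieces is the simplest case of Kurdyka's decomposition \cite{K}. We do not use the bi-Lipschitz Schoenflies theorem of Tukia \cite{T}.

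Section \ref{prelim} contains the definitions and the results that we quote. In Section \ref{technical} we pass to the plane and construct the two kinds of maps described above. Section \ref{polygons} brings the links to a normal form and settles the connected case. Section \ref{general} contains the main theorem and the example.

\section*{Notations List}

\begin{itemize}
\item $\Sp_t$ is the sphere of radius $t$ about $0\in\R^3$, and $\Sp=\Sp_1$. The plane is identified with $\C$, and $\R_+=[0,\infty)$.
\item $d_A(p,q)$ is the infimum of the lengths of the paths in $A$ from $p$ to $q$. It is $\infty$ if there is no such path.
\item The parameter $t$ ranges over an interval $(0,t_0)$, which we shrink finitely many times without comment.
\item $f\approx g$ means that $f/g$ and $g/f$ are bounded, and $f\gg g$ means that $g/f\to0$ as $t\to0$.
\end{itemize}

\section{Preliminaries}\label{prelim}

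\subsection{Basic Definitions}

\begin{definition}
A set $A$ is \emph{$C$-LNE} if $d_A(p,q)\le C|p-q|$ for all $p,q\in A$. A germ $(X,0)$ is \emph{LNE} if $X\cap U$ is $C$-LNE for some $C$ and some neighborhood $U$ of $0$. Two germs in $(\R^3,0)$ are \emph{outer bi-Lipschitz equivalent} if there is a homeomorphism of germs between them that is bi-Lipschitz for the Euclidean distance. They are \emph{ambient topologically} (resp.\ \emph{ambient bi-Lipschitz}) \emph{equivalent} if a germ of a homeomorphism (resp.\ of a bi-Lipschitz homeomorphism) of $(\R^3,0)$ takes one to the other. These maps need not be semialgebraic.
\end{definition}

\begin{definition}
A \emph{curve} is a simple closed curve or a simple compact arc. A \emph{surface germ} is the germ at $0$ of a closed semialgebraic set $X\subset\R^3$ whose \emph{link}
$$L_t=t^{-1}(X\cap\Sp_t)\subset\Sp$$
is a nonempty disjoint union of curves. If $X$ has an isolated singularity, all these curves are closed.

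The \emph{sheets} of $X$ are the closures of the components of the germ $X\setminus\{0\}$. Its \emph{regions} are the components of the germ $\R^3\setminus X$. By the local conic structure, sheets and regions correspond to the components of $L_t$ and of $\Sp\setminus L_t$. The \emph{exponent} of a sheet $X_i$ is the rational number $\beta_i\ge1$ with $\operatorname{diam}(X_i\cap\Sp_t)\approx t^{\beta_i}$.
\end{definition}

\begin{definition}
For rational $\beta\ge1$, the standard \emph{horn} and \emph{H\"older triangle} are the germs of
$$H_\beta=\{x^2+y^2=z^{2\beta},\ z\ge0\},\qquad T_\beta=\{y=0,\ z\ge0,\ 0\le x\le z^\beta\}.$$
\end{definition}

\begin{definition}
A \emph{polygonal disc} is the closed disc bounded by a simple closed polygon. A \emph{polygonal line} (resp.\ \emph{half-line}) is a simple polygonal path with finitely many edges, of which both extreme edges (resp.\ exactly one) are rays. A \emph{PL map} will mean a piecewise linear homeomorphism of $\C$ with compact support. Such a map is semialgebraic and bi-Lipschitz.
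\end{definition}

\subsection{Preliminary Results}

A family of sets or maps indexed by $t$ is \emph{semialgebraic} if its total set or graph is. We use freely the basic facts of semialgebraic geometry \cite{BCR}: the Tarski--Seidenberg theorem, semialgebraic choice, curve selection and Hardt triviality. By the last one, the components of a semialgebraic family form semialgebraic families for small $t$, with constant topology and incidences. A nonzero semialgebraic germ $f:(0,t_0)\to\R^n$ has a Puiseux expansion $f(t)=t^b(a+o(1))$, with $b$ rational and $a\ne0$, which may be differentiated. In particular, $f$ has a limit at $0$ if it is bounded, and it is Lipschitz near $0$ if $|f(t)|=t$.

We quote two further results.

\begin{theorem}[{\cite[Corollary 3.3]{MS}}]\label{links}
A closed semialgebraic germ is LNE if and only if there are $C,c>0$ such that, for all small $t$, each component of $L_t$ is $C$-LNE and distinct components are at distance at least $c$.
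\end{theorem}

\begin{theorem}[Polygonal Schoenflies and disc theorems; {\cite[Chapters 3 and 5]{Mo}, \cite[Chapter 3]{RS}}]\label{schoenflies}
Let $D,D'\subset\C$ be polygonal discs.
\begin{enumerate}
\item Every piecewise linear homeomorphism $\partial D\to\partial D'$ extends to a piecewise linear homeomorphism $D\to D'$.
\item If $D$ and $D'$ lie in a connected open set $U$, then every orientation preserving piecewise linear homeomorphism $D\to D'$ extends to a PL map with support in $U$.
\end{enumerate}
\end{theorem}

\section{Technical Lemmas}\label{technical}

\subsection{From Germs to Families of Plane Curves}

We first translate the problem into one about curves in the plane.

\begin{definition}
An \emph{LNE family} is a uniformly bounded semialgebraic family $\Gamma$ of sets $\Gamma_t\subset\C$, each a disjoint union of curves, such that for some constant $C\ge1$
\begin{equation}\label{lne}
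\min\{d_{\Gamma_t}(z,z'),1\}\le C|z-z'|\qquad(z,z'\in\Gamma_t).
\end{equation}
A \emph{move} is a semialgebraic family of homeomorphisms $h_t$ of $\C$ that are $\Lambda$-bi-Lipschitz and equal to the identity outside a disc, with $\Lambda$ and the disc independent of $t$. The families $\Gamma_t$ and $h_t(\Gamma_t)$ are called \emph{equivalent}.
\end{definition}

Moves form a group, and they take LNE families to LNE families. By \eqref{lne}, distinct components of $\Gamma_t$ are at distance at least $1/C$.

A \emph{pole} of a surface germ is a point of $\Sp$ whose distance to $L_t$ is bounded below by a positive constant. Poles exist: the other points of $\Sp\times\{0\}$ lie in the frontier of the two-dimensional set $\{(p,t):p\in L_t\}$, and this frontier has dimension at most one. Rotate the germ so that a chosen pole is $(0,0,1)$, and let $\sigma$ be the stereographic projection from this point. We call $\Gamma_t=\sigma(L_t)$ a \emph{plane link} of the germ. Since $\sigma$ is bi-Lipschitz outside any cap about the pole, Theorem \ref{links} shows that a plane link of an LNE surface germ is an LNE family.

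\begin{lemma}[Coning Lemma]\label{coning}
If two surface germs have equivalent plane links, then one is taken to the other by a semialgebraic bi-Lipschitz homeomorphism $H$ of $\R^3$ with $|H(p)|=|p|$.
\end{lemma}

\begin{proof}
Let $h_t$ be the move. The maps $g_t=\sigma^{-1}h_t\sigma$ extend by the identity over a fixed cap about the pole, and they are uniformly bi-Lipschitz on $\Sp$. Put $H(0)=0$ and $H(tp)=tg_t(p)$ for $p\in\Sp$. This semialgebraic bijection takes one rotated germ to the other, and it is $M$-Lipschitz on each $\Sp_t$, with $M$ independent of $t$.

Suppose that $H$ is not Lipschitz on any neighborhood of $0$. Curve selection gives semialgebraic paths $p(\tau),q(\tau)\to0$ along which
$$|H(p)-H(q)|/|p-q|\to\infty.$$
Neither path is zero, since $H$ preserves norms. Reparametrize the first as $\alpha(t)$ with $|\alpha(t)|=t$, so that $p=\alpha(|p|)$. Both $\alpha$ and $H\circ\alpha$ are semialgebraic of norm $t$, so they are $M'$-Lipschitz near $0$ for some $M'$. The point $p'=\alpha(|q|)$ therefore satisfies
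$$|p-p'|\le M'|p-q|,\qquad |H(p)-H(p')|\le M'|p-q|.$$
It lies on the same sphere as $q$, so
$$|H(p')-H(q)|\le M|p'-q|\le M(M'+1)|p-q|.$$
Adding the two bounds for $H$ gives a contradiction. The same argument applies to $H^{-1}$. Finally, replacing $g_t$ by $g_{t_1}$ for all $t\ge t_1$, with $t_1$ small, makes $H$ bi-Lipschitz on all of $\R^3$.
\end{proof}

\subsection{Two Kinds of Moves}

Every move in this paper is a composition of small perturbations and rescaled PL maps.

\begin{lemma}[Perturbation Lemma]\label{perturb}
Let $\Gamma$ be an LNE family with constant $C$, and let $\varepsilon=1/(4C)$. Let $u_t:\Gamma_t\to\C$ be a semialgebraic family of maps that satisfy $|u_t|\le\varepsilon$ and are $\varepsilon$-Lipschitz with respect to arc length. Then $z\mapsto z+u_t(z)$ extends to a move.
\end{lemma}

\begin{proof}
By \eqref{lne}, for $z,z'\in\Gamma_t$,
$$|u_t(z)-u_t(z')|\le2\varepsilon\min\{d_{\Gamma_t}(z,z'),1\}\le\tfrac12|z-z'|.$$
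Choose $R$ with $\Gamma_t\subset\{|z|\le R\}$ for all $t$, and set $u_t=0$ on $\{|z|\ge R+1\}$. Then $u_t$ is $\frac12$-Lipschitz on the union $E_t$ of this set with $\Gamma_t$. Extend its real and imaginary parts $f$ to $\C$ by McShane's formula
$$z\mapsto\inf_{a\in E_t}\big(f(a)+\tfrac12|z-a|\big).$$
The extension of $u_t$ is semialgebraic in $(t,z)$ and $\frac1{\sqrt2}$-Lipschitz in $z$. Hence $\mathrm{id}+u_t$ is uniformly bi-Lipschitz, and it is onto by the contraction principle.
\end{proof}

Let $g$ be a PL map, $p(t)$ a bounded semialgebraic function, and $b\ge0$ a rational number. Then
\begin{equation}\label{rescale}
z\mapsto p(t)+t^b\,g\big(t^{-b}(z-p(t))\big)
\end{equation}
is a move, with the same bi-Lipschitz constant as $g$. It is supported in a disc of radius $O(t^b)$ about $p(t)$. The maps $g$ will come from the following standard consequence of Theorem \ref{schoenflies}, in which there is no parameter.

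\begin{lemma}\label{pl}
\begin{enumerate}
\item Let $P,P'$ be two points, two polygonal arcs or two polygonal discs in a connected open set $U\subset\C$. Then a PL map with support in $U$ takes $P$ to $P'$.
\item Let $P,P'$ be two polygonal lines, or two polygonal half-lines, that coincide outside a bounded set. Then a PL map takes $P$ to $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point or a polygonal arc in $U$ lies on the boundary of a thin polygonal disc in $U$. Take such discs for $P$ and $P'$, or take $P$ and $P'$ themselves if they are discs. Choose an orientation preserving piecewise linear homeomorphism between the boundaries, taking $P$ to $P'$ in the first two cases. Now apply both parts of Theorem \ref{schoenflies}.

(2) Take a closed square $Q$ whose interior contains all the vertices and all the points where $P$ and $P'$ differ. For lines, $P\cap Q$ and $P'\cap Q$ are polygonal crosscuts of $Q$ with the same ends. For half-lines they do not separate the interior of $Q$, so we may prolong them from their free ends to such crosscuts. Choose a piecewise linear homeomorphism between the crosscuts that fixes their ends and takes $P\cap Q$ to $P'\cap Q$. Extend it by the identity on $\partial Q$ and outside $Q$, and by Theorem \ref{schoenflies}(1) over the two discs into which $Q$ is cut.
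\end{proof}

\section{Polygonal Links and Their Normal Form}\label{polygons}

In this section we make an LNE family polygonal and then remove its short edges. What remains is determined by finitely many discrete data.

\begin{definition}
An LNE family is \emph{polygonal} if its components are simple polygons, open or closed, whose vertices are semialgebraic functions of $t$ joined in a fixed pattern. Straight angles are allowed. An edge has \emph{order} $b$ if its length is $\approx t^b$. Orders are nonnegative rational numbers, and the shortest edges have the largest order.
\end{definition}

\begin{proposition}\label{polygonal}
Every LNE family is equivalent to a polygonal one.
\end{proposition}

\begin{proof}
Fix a large integer $\nu$ and put $\theta=\pi/\nu$. Mark the ends of the arcs of $\Gamma_t$ and the points where $\Gamma_t$ is not a $C^1$ curve. Mark also the boundary, in $\Gamma_t$, of the set where the angle between the tangent line and the real axis is a multiple of $\theta$. The marked points form a semialgebraic family of finite sets. By Hardt triviality, they and the pieces into which they cut $\Gamma_t$ form semialgebraic families with constant incidences.

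Along a piece, the angle of the tangent is either constant or never a multiple of $\theta$, so it varies by at most $\theta$. Thus the piece is an arc whose tangents make an angle at most $\theta$ with its chord, and orthogonal projection maps it homeomorphically onto this chord. Let $u_t$ be the displacement under these projections. It vanishes at the marked points, it is $(\sin\theta)$-Lipschitz with respect to arc length, and $|u_t|\le\tan\theta\cdot\operatorname{diam}\Gamma_t$. For $\nu$ large, Lemma \ref{perturb} gives a move taking $\Gamma_t$ to the union of the chords.
\end{proof}

\begin{lemma}[Edge Removal Lemma]\label{removal}
Suppose that a component of a polygonal family has edges of different orders, and let $b$ be the largest of them. Then there is a move, fixing the other components, after which this component is polygonal, has fewer edges of order $b$, and has no edge of a new order.
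\end{lemma}

\begin{proof}
Note that $b>0$. Let $p_1,\dots,p_k$ be the consecutive vertices of a maximal chain of edges of order $b$ in the component. Suppose first that neither $p_1$ nor $p_k$ is an end of the component. The chain is then continued at $p_1$ and $p_k$ by edges of length $\gg t^b$. These are two different edges, because $|p_1-p_k|=O(t^b)$. Add their midpoints $x$ and $y$ as vertices, and put $r=|x-p_1|$ and $r'=|y-p_k|$, so that $r,r'\gg t^b$.

\emph{Step 1: making the magnified chain constant.} The limits
$$a_i=\lim_{t\to0}\frac{p_i-p_1}{t^b},\qquad v=\lim_{t\to0}\frac{x-p_1}{r},\qquad w_0=\lim_{t\to0}\frac{y-p_k}{r'}$$
exist, and $a_1=0$. Choose a unit vector $w$ close to $w_0$ and not parallel to $v$. Displace the vertices by
$$p_i\mapsto p_1+t^ba_i,\qquad x\mapsto p_1+rv,\qquad y\mapsto p_1+t^ba_k+r'w,$$
keep all other vertices fixed, and interpolate linearly along the edges. The three displacements have sizes $o(t^b)$, $o(r)$ and at most $(|w-w_0|+o(1))r'$. So each vertex is displaced by an arbitrarily small fraction of the length of every edge containing it, once $w$ is close enough to $w_0$ and $t$ is small. Lemma \ref{perturb} therefore applies. The resulting move does not change the orders of the edges. We keep the same notation for the new family.

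Let $A_t$ be the arc with vertices $x,p_1,\dots,p_k,y$. In the coordinate $t^{-b}(z-p_1)$, it is a part of the \emph{fixed} polygonal path
$$P=\R_+v\ \cup\ [a_1,a_2]\cup\dots\cup[a_{k-1},a_k]\ \cup\ (a_k+\R_+w),$$
and it exhausts $P$ as $t\to0$. Each $A_t$ is simple, so $P$ is a polygonal line.

\emph{Step 2: replacing the chain by a corner.} The lines $\R v$ and $a_k+\R w$ meet at a point $m$. The polygonal line
$$P'=(m+\R_+v)\cup(m+\R_+w)$$
coincides with $P$ outside a bounded set. By Lemma \ref{pl}(2), there is a PL map $g$ with $g(P)=P'$. Apply the move \eqref{rescale} with $p=p_1$.

A path in $\Gamma_t$ from $p_1$ to a point outside $A_t$ has length at least $\min\{r,r'\}$. By \eqref{lne}, the distance from $p_1$ to $\Gamma_t\setminus A_t$ is therefore at least $\min\{r,r',1\}/C\gg t^b$. Hence, for small $t$, the move fixes $\Gamma_t\setminus A_t$ and takes $A_t$ to the two edges
$$[x,\,p_1+t^bm]\cup[p_1+t^bm,\,y].$$
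Their lengths are $\approx r$ and $\approx r'$. The chain has disappeared, and no new order has appeared.

If the chain contains an end of the component, we may assume that this end is $p_k$. It cannot contain both ends, since it is not the whole component. Repeat the argument, omitting $y$, $r'$ and $w$. Now $P$ is a polygonal half-line. We take $P'=\R_+v$, and $A_t$ becomes the single edge $[x,p_1]$.
\end{proof}

\begin{proposition}[Normal Form]\label{normal}
Every LNE family is equivalent to one with components
$$q_i+t^{b_i}P_i\qquad(1\le i\le n),$$
where the points $q_i$, the rational numbers $b_i\ge0$ and the simple polygons $P_i$ (open or closed) do not depend on $t$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{polygonal}, and then Lemma \ref{removal} as long as possible. In a given component, the finite set of orders never grows, and each step lowers the number of edges of the largest order. So the process stops, and then all the edges of the $i$-th component have the same order $b_i$.

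Pick a vertex $p$ of this component and let $q_i=\lim p(t)$. Send each vertex $p'$ of the component to
$$q_i+t^{b_i}\lim_{\tau\to0}\frac{p'(\tau)-p(\tau)}{\tau^{b_i}},$$
and interpolate linearly along the edges. The displacement of $p'$ is $q_i-p(t)+o(t^{b_i})$. It tends to $0$, and it varies by $o(t^{b_i})$ along each edge. Lemma \ref{perturb}, applied to all the components at once, gives the required move. The polygons $P_i$ are simple because a move is a homeomorphism.
\end{proof}

A closed curve \emph{surrounds} a set if the set lies in the bounded component of its complement. Arcs and points surround nothing. This relation is preserved by all homeomorphisms of $\C$.

\begin{proposition}\label{unique}
Let $\Gamma$ and $\Gamma'$ be LNE families with components $\Gamma^i$ and $\Gamma'^i$, where $1\le i\le n$. Suppose that, for all $i$ and $j$,
\begin{enumerate}
\item $\Gamma^i_t$ is homeomorphic to $\Gamma'^i_t$, and $\operatorname{diam}\Gamma^i_t\approx\operatorname{diam}\Gamma'^i_t$;
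\item $\Gamma^i_t$ surrounds $\Gamma^j_t$ if and only if $\Gamma'^i_t$ surrounds $\Gamma'^j_t$.
\end{enumerate}
Then $\Gamma$ and $\Gamma'$ are equivalent.
\end{proposition}

\begin{proof}
Moves preserve the hypotheses. So we may assume that $\Gamma^i_t=q_i+t^{b_i}P_i$ and $\Gamma'^i_t=q'_i+t^{b_i}P'_i$, with the same $b_i$ by (1). Let $K_i$ be the limit of $\Gamma^i_t$. It is $q_i+P_i$ if $b_i=0$, and $\{q_i\}$ if $b_i>0$. Define $K_i'$ likewise. Since the components stay a definite distance apart, the $K_i$ are disjoint, and a component with $b_i>0$ surrounds no other. Thus the $K_i$, and also the $K'_i$, surround one another in the pattern given by (2).

We claim that a PL map $g$ takes every $K_i$ to $K'_i$. Number the components so that each precedes those it surrounds, and suppose that we have already achieved $K_j=K'_j$ for $j<i$. Fill in $K_i$ and $K'_i$ if they are closed curves. The two resulting connected sets are disjoint from $K_1,\dots,K_{i-1}$ and are surrounded by the same ones among them. Hence they lie in the same component $U$ of $\C\setminus(K_1\cup\dots\cup K_{i-1})$. Lemma \ref{pl}(1) gives a PL map with support in $U$ that takes $K_i$ to $K'_i$, and the claim follows by induction.

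The constant move $g$ matches the components with $b_i=0$. Let $b_i>0$. Near $q_i$, the map $g$ is affine on each of finitely many sectors with vertex $q_i$. So, for small $t$,
$$g(q_i+t^{b_i}P_i)=q'_i+t^{b_i}P''_i,$$
with $P''_i$ a fixed simple polygon. Lemma \ref{pl}(1) gives a PL map taking $P''_i$ to $P'_i$. Rescale it as in \eqref{rescale}, with $p=q'_i$ and $b=b_i$. The support of this move shrinks to $q'_i$, so it matches the $i$-th components and fixes all the others. Doing this for each such $i$ finishes the proof.
\end{proof}

\begin{theorem}\label{connected}
Let $X$ be an LNE surface germ in $\R^3$ with connected link and exponent $\beta$. Then $X$ is ambient bi-Lipschitz equivalent to $H_\beta$ if its link is a closed curve, and to $T_\beta$ if its link is an arc.
\end{theorem}

\begin{proof}
The links of $H_\beta$ and $T_\beta$ are round circles and short arcs of a great circle. So both germs are LNE by Theorem \ref{links}, and both have exponent $\beta$. The plane links of $X$ and of its model have diameter $\approx t^{\beta-1}$. Apply Proposition \ref{unique} with $n=1$, and then Lemma \ref{coning}.
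\end{proof}

\section{Germs With Several Sheets}\label{general}

We now come to the main theorem.

\begin{theorem}\label{main}
Two LNE surface germs in $\R^3$, in particular two with isolated singularity, are ambient bi-Lipschitz equivalent if and only if there are an outer bi-Lipschitz equivalence and an ambient topological equivalence between them that induce the same bijection of the sheets.
\end{theorem}

We prove it together with its combinatorial form, which requires one more definition.

\begin{definition}
The \emph{canonical graph} $G(X)$ has a vertex for each region of $X$ and an edge for each sheet. The edge joins the regions on the two sides of the sheet. The graph is connected. By the Jordan curve theorem, an arc of the link gives a loop, and a closed curve gives an edge whose removal disconnects the graph.

If $X$ has an isolated singularity, $G(X)$ is thus a tree. Following \cite{BM}, its \emph{extended canonical tree} is $G(X)$ with each vertex $V$ labelled by the number $\rho(V)$ such that $\operatorname{area}(V\cap\Sp_t)\approx t^{\rho(V)}$. The values of $\rho$ are computed in the proof below.
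\end{definition}

\begin{theorem}\label{classification}
For LNE surface germs $X$ and $Y$ in $\R^3$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are ambient bi-Lipschitz equivalent.
\item There are an outer bi-Lipschitz equivalence and an ambient topological equivalence from $X$ to $Y$ that induce the same bijection of the sheets.
\item Some isomorphism $G(X)\to G(Y)$ preserves the exponents of the edges.
\item Some semialgebraic bi-Lipschitz homeomorphism of $\R^3$ that preserves the distance to $0$ takes the germ $X$ to the germ $Y$.
\end{enumerate}
For germs with isolated singularity, these conditions are also equivalent to:
\begin{enumerate}
\item[(5)] The extended canonical trees of $X$ and $Y$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate.

(2)$\Rightarrow$(3). The ambient homeomorphism induces an isomorphism of the graphs, and corresponding sheets are outer bi-Lipschitz equivalent. Each sheet is LNE by Theorem \ref{links}. By Theorem \ref{connected}, a sheet of exponent $\beta$ has area $\approx r^{\beta+1}$ in the ball of radius $r$, as $H_\beta$ and $T_\beta$ do. Bi-Lipschitz maps preserve this rate, so corresponding sheets have the same exponent.

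(3)$\Rightarrow$(4). If there is only one sheet, choose any poles for $X$ and $Y$. Otherwise some vertex $V$ of $G(X)$ lies on two different edges, and we claim that $V$ contains a pole. Let $V_t$ be the corresponding component of $\Sp\setminus L_t$, and let $c$ be as in Theorem \ref{links}. The open $c/2$-neighborhoods of the components of $L_t$ are disjoint. The connected set $V_t$ meets two of them, so they do not cover it. Choose semialgebraically a point of $V_t$ at distance at least $c/2$ from $L_t$. Its limit as $t\to0$ is a pole, and it lies in $V_t$ for small $t$. This proves the claim. In the same way, choose a pole for $Y$ in the image of $V$.

Consider the plane links for these poles. A component is an arc exactly when its edge is a loop. Its diameter is $\approx t^{\beta-1}$, where $\beta$ is the exponent of its edge. It surrounds another component exactly when the removal of its edge separates $V$ from the edge of the other. The isomorphism preserves all these data, so Proposition \ref{unique} and Lemma \ref{coning} give (4).

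(4)$\Rightarrow$(5). The homeomorphism is uniformly bi-Lipschitz on the spheres $\Sp_t$, so it preserves $\rho$.

(5)$\Rightarrow$(3). Moves change spherical areas by a bounded factor. So we may compute $\rho$ on the normal form of Proposition \ref{normal}, where $b_i=\beta_i-1$. A closed curve with $b_i>0$ surrounds no other component. Its inside is therefore a region, and it has $\rho=2\beta_i$. Every other region contains an open set independent of $t$, and has $\rho=2$. Hence the exponent of any edge is half the larger of the values of $\rho$ at its ends, and (3) follows.
\end{proof}

Theorem \ref{main} is the equivalence of (1) and (2).

\begin{remark}
For germs with isolated singularity and at most three sheets, the condition on the bijection of the sheets may be omitted. Indeed, an outer equivalence shows that the two germs have the same list of exponents. Exponents larger than $1$ occur only on edges that end at a leaf. In a tree with at most three edges, every permutation of those edges is induced by an automorphism, so (3) holds.

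With four sheets the condition is needed. Consider
$$Z_{a,b}=\{x^2+y^2=z^2\}\ \cup\ H_a\ \cup\ \iota(H_b),\qquad\text{where }\iota(x,y,z)=(z,y,x).$$
\end{remark}

\begin{proposition}\label{example}
The germs $Z_{2,3}$ and $Z_{3,2}$ are LNE surface germs with isolated singularity. They are outer bi-Lipschitz equivalent and ambient topologically equivalent, but they are not ambient bi-Lipschitz equivalent.
\end{proposition}

\begin{proof}
Each link consists of four round circles: two fixed parallels, and two circles shrinking to their centers $(0,0,1)$ and $(1,0,0)$. Both germs are smooth away from $0$, and they are LNE by Theorem \ref{links}. Adjusting the radii of the shrinking circles inside two fixed small caps, continuously in $t$, gives an ambient topological equivalence.

The map equal to the identity on the double cone and to $\iota$ on the two horns takes $Z_{2,3}$ to $Z_{3,2}$. It preserves norms and is an isometry on each sheet. In both germs, points $p,q$ on different sheets satisfy $|p-q|\approx|p|+|q|$. So this map is outer bi-Lipschitz.

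Finally, $G(Z_{a,b})$ has exactly one vertex of degree three, the region between the two parallels and outside $\iota(H_b)$. The edges at this vertex have exponents $1,1,b$. Hence condition (3) of Theorem \ref{classification} fails for $Z_{2,3}$ and $Z_{3,2}$.
\end{proof}

\end{document}
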